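\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Pc}{\mathsf{P}_{\mathsf{c}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{A Short Proof of Piecewise Linearity for\\ Guessing Under Privacy Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the privacy-constrained guessing function $h(\eps)$, which is the best probability of guessing $Y$ from a randomized version $Z$ of $Y$ when a correlated variable $X$ may be guessed from $Z$ with probability at most $\eps$. Asoodeh, Diaz, Alajaji, and Linder proved that $h$ is piecewise linear for all finite alphabets. We give a two-step proof of this theorem that uses no external result. First, $Z$ is replaced by the best guess of $Y$, which turns the problem into a finite system of linear inequalities. Second, the entries of the channel are eliminated from this system, which exhibits $h$ as a minimum of finitely many affine functions. The proof also shows that $Z$ can always be taken in the alphabet of $Y$, so the closed form previously obtained under that restriction holds without it. That closed form and the solution of the binary case are recovered in a few lines each.
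\end{abstract}

\section{Introduction}

Suppose that a random variable $Y$ is to be disclosed while a correlated random variable $X$ must remain hard to guess. How does the best probability of guessing $Y$ depend on the tolerated probability of guessing $X$? In the model of Asoodeh, Diaz, Alajaji, and Linder \cite{ADAL,ADALconf}, Alice passes her non-private data $Y$ through a channel $P_{Z|Y}$, called a \emph{privacy filter}, and shows the output $Z$ to Bob. The filter has no access to her private data $X$, so $X - Y - Z$ is a Markov chain. All alphabets are finite, and Alice is free to choose the alphabet $\Z$ of $Z$.

Bob's performance is measured by the success probability of his best guessing rule. Before he sees $Z$ this is $\Pc(X)=\max_x P_X(x)$, and afterwards it is
\begin{equation}\label{eq:Pc}
\Pc(X|Z)=\sum_{z\in\Z}\max_{x\in\X}P_{XZ}(x,z)=\max_{g:\Z\to\X}\Pr\big(X=g(Z)\big).
\end{equation}
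The quantity $\Pc(Y|Z)$ is defined in the same way.

\begin{definition}[\cite{ADAL}]
For $\eps\in[\Pc(X),1]$, the \emph{privacy-constrained guessing function} is
\[
h(\eps)=\sup\big\{\Pc(Y|Z)\;:\;X-Y-Z,\ \ \Pc(X|Z)\le\eps\big\}.
\]
The same supremum, restricted to filters whose output alphabet is that of $Y$, is denoted by $\underline h(\eps)$.
\end{definition}

The main theorem of \cite{ADAL} says that $h$ is piecewise linear. As defined, $h$ is the maximum of a convex function of the filter, so it is not given by a convex program. We show that this obstacle disappears once Alice makes Bob's guess for him.

\subsection{Main Contributions}

Our main contribution is a new proof of \cite[Theorem~1]{ADAL}, stated here as Theorem~\ref{thm:main}. It applies to every joint distribution on finite alphabets, including those with ties or zero probabilities. The entire proof is Appendix~\ref{app:main}. It needs no cardinality bound, compactness argument, or theory of linear programming, and it yields the concavity and continuity of $h$ at the same time.

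We then check that the by-products of the original proof are not lost. Corollary~\ref{cor:filters} gives a piecewise linear path of optimal filters. It also shows that $\underline h=h$, which settles the concavity of $\underline h$, left open in \cite{ADAL}. Theorem~\ref{thm:high} and Corollary~\ref{cor:binary} recover the closed forms of \cite[Theorems~2 and~3]{ADAL}. None of these is used to prove Theorem~\ref{thm:main}.

\subsection{Related Work}

The proof in \cite{ADAL} bounds the output alphabet by the Support Lemma and obtains concavity by the method of Witsenhausen and Wyner \cite{WW}. It then uses six lemmas on feasible directions and limits of optimal filters to show that $h$ is linear on each side of every point. A finite subcover completes the argument.

The closest later work is by Rassouli and G\"und\"uz \cite{RG} and by Osia et al.\ \cite{Osia}, who measure leakage by total variation and by guessing entropy, respectively. They rewrite the problem in terms of posterior distributions and cut the simplex into polytopes on which the leakage is linear. They then split each posterior into vertices of its polytope and obtain a linear program indexed by these vertices. In \cite{Osia}, piecewise linearity is deduced from a theorem on the sensitivity analysis of linear programs. This method handles general convex utilities, and it can be adapted to $h$. For the guessing utility, our argument makes the posteriors, the subdivision, the vertices, and the sensitivity theorem unnecessary.

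The ingredients of our proof are known. Replacing a signal by the action it induces is the revelation principle, as used by Kamenica and Gentzkow \cite{KG}. In privacy, Ghosh et al.\ \cite{GRS} absorb the user's post-processing into a differentially private mechanism. Bell et al.\ \cite[Section~4.3]{Bell} solve a finite example by a linear program in which the release is the pair of Bayes decisions of two observers. Shokri et al.\ \cite{Shokri} express an adversary's best response by linear constraints, for a fixed output alphabet and an expected-distortion utility. Our second step is Fourier--Motzkin elimination \cite[Section~12.2]{Schrijver}, whose short justification we include. What is offered here is the observation that these ideas together prove the theorem of \cite{ADAL} and remove the distinction between $h$ and $\underline h$.

\subsection{Notation}

The alphabets of $X$ and $Y$ are $\X$ and $\Y$, and $N=|\Y|$. We write $P(x,y)$ for the joint distribution and $q(y)$ for the marginal of $Y$. We set $S=\Pc(X)$ and $T=\Pc(X|Y)$. A filter with outputs in $\Y$ is identified with the $N\times N$ stochastic matrix $F(y,z)=P_{Z|Y}(z|y)$. A \emph{linear inequality} is always non-strict and may have a constant term.

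\subsection{Organization}

Section~\ref{sec:results} states the results, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{The Guessing Function}\label{sec:results}

\subsection{Geometric Properties of $h$}

Constant guessing rules show that $\Pc(X|Z)\ge S$ for every filter, and a constant $Z$ attains equality. The choice $Z=Y$ shows that $h(\eps)=1$ for $\eps\ge T$. The interval of interest is therefore $[S,T]$.

\begin{theorem}\label{thm:main}
For every joint distribution of $(X,Y)$ on finite alphabets, $h$ is the minimum of finitely many affine functions. In particular, $h$ is continuous, concave, and piecewise linear: there are $K\ge1$ and thresholds $S=\eps_0\le\eps_1\le\dots\le\eps_K=T$ such that $h$ is affine on each $[\eps_{i-1},\eps_i]$.
\end{theorem}

The proof, given in Appendix~\ref{app:main}, treats Bob's two guessing rules differently. His rule for $Y$ can be built into the filter, because processing $Z$ cannot help him guess $X$. His rules for $X$ must all succeed with probability at most $\eps$, and each of them contributes one linear inequality.

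\subsection{Optimal Filters}

A filter is \emph{optimal at $\eps$} if $\Pc(X|Z)\le\eps$ and $\Pc(Y|Z)=h(\eps)$. The next result is proved in Appendix~\ref{app:filters}.

\begin{corollary}\label{cor:filters}
The following statements hold.
\begin{enumerate}
\item For every $\eps\in[S,1]$, some filter with outputs in $\Y$ is optimal at $\eps$. Hence $\underline h=h$.
\item The function $h$ is strictly increasing on $[S,T]$, and every optimal filter at $\eps\in[S,T]$ has $\Pc(X|Z)=\eps$.
\item There is a continuous piecewise linear path $\eps\mapsto F_\eps$ of $N\times N$ stochastic matrices such that $F_\eps$ is optimal at $\eps$ for all $\eps\in[S,T]$.
\end{enumerate}
\end{corollary}

The first statement lowers the bound $|\Z|\le N+1$ of \cite{ADAL} to $|\Z|\le N$. No further reduction is possible when $Y$ has full support, since $h(T)=1$ then requires $N$ outputs. Together with Theorem~\ref{thm:main}, it also gives the first assertion of \cite[Theorem~3]{ADAL}: if $S<T$, then $\underline h$ is affine on some interval $[\eps_{\mathsf L},T]$ with $\eps_{\mathsf L}<T$.

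\subsection{High Utility Regime}

We now identify the last linear piece. Assume that $S<T$ and that, for each $y$, we have $q(y)>0$ and $P(\cdot,y)$ has a unique maximizer $x_y$. Define
\[
\Delta(y,z)=P(x_y,y)-P(x_z,y)\ge0,\qquad
s=\min_{(y,z):\,\Delta(y,z)>0}\frac{q(y)}{\Delta(y,z)}.
\]
The minimum is over a nonempty set, because $S<T$ prevents all the $x_y$ from being equal. Let $(y_0,z_0)$ attain it. Let $\mathsf Z(\zeta)$ be the Z-channel that changes $y_0$ to $z_0$ with probability $\zeta$ and otherwise outputs its input. Finally, let $\zeta^*$ be the largest $\zeta\in[0,1]$ for which $x_{z_0}$ maximizes $P(\cdot,z_0)+\zeta P(\cdot,y_0)$.

\begin{theorem}\label{thm:high}
Under these assumptions, $\zeta^*>0$ and
\[
h(\eps)\le 1-s\,(T-\eps)\qquad\text{for all }\eps\in[S,T].
\]
Equality holds for $T-\zeta^*\Delta(y_0,z_0)\le\eps\le T$, where it is attained by $\mathsf Z(\zeta)$ with $\zeta=(T-\eps)/\Delta(y_0,z_0)$.
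\end{theorem}

This is the formula obtained for $\underline h$ in \cite[Theorem~3]{ADAL}, now with an explicit range of validity. The proof is in Appendix~\ref{app:high}.

\subsection{Binary Case}

For binary alphabets the last piece is the only one, as shown in Appendix~\ref{app:binary}.

\begin{corollary}\label{cor:binary}
Let $\X=\Y=\{0,1\}$ and $S<T$. Then, for every $\eps\in[S,T]$, a Z-channel is optimal at $\eps$ and
\[
h(\eps)=1-(T-\eps)\min_{y\in\{0,1\}}\frac{q(y)}{|P(0,y)-P(1,y)|}.
\]
\end{corollary}

The two possible minimizers correspond to the Z-channel and the reverse Z-channel of \cite[Theorem~2]{ADAL}.

\section{Conclusion}\label{sec:conclusion}

We proved that the privacy-constrained guessing function is piecewise linear by displaying the best guess of $Y$ and then eliminating the filter from a finite system of linear inequalities. The same system shows that enlarging the output alphabet never helps. It also gives short derivations of the known formulas for the high utility regime and the binary case.

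\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Step 1: Display the guess.} We claim that
\begin{equation}\label{eq:reduce}
h(\eps)=\sup\big\{\Pr(Y=Z)\;:\;\Z=\Y,\ \ X-Y-Z,\ \ \Pc(X|Z)\le\eps\big\}.
\end{equation}
The inequality ``$\ge$'' holds because $\Pr(Y=Z)\le\Pc(Y|Z)$. For ``$\le$'', take any filter with $\Pc(X|Z)\le\eps$, and let $Z'=\varphi(Z)$ be a best guess of $Y$ from $Z$. Then $X-Y-Z'$ and $\Pr(Y=Z')=\Pc(Y|Z)$. Moreover, $\Pc(X|Z')\le\Pc(X|Z)\le\eps$, since any guess of $X$ from $Z'$ is also a guess from $Z$. This proves \eqref{eq:reduce}.

By \eqref{eq:Pc} and \eqref{eq:reduce}, $h(\eps)$ is the supremum of the numbers $u$ for which some real $N\times N$ matrix $F$ satisfies
\begin{equation}\label{eq:system}
\begin{gathered}
F(y,z)\ge0\quad\text{and}\quad\sum_{z'}F(y,z')=1\qquad\text{for all }y,z\in\Y,\\
u\le\sum_{y}q(y)F(y,y),\\
\sum_{y,z}P(g(z),y)\,F(y,z)\le\eps\qquad\text{for all }g:\Y\to\X.
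\end{gathered}
\end{equation}
Counting each equation as two inequalities, this is a finite system of linear inequalities in the variables $(F,\eps,u)$.

\emph{Step 2: Eliminate the filter.} Let $t$ be one variable of a finite system of linear inequalities. Each inequality can be written as
\[
a_i\le t,\qquad t\le b_j,\qquad\text{or}\qquad 0\le c_k,
\]
where $a_i,b_j,c_k$ are affine functions of the other variables. A suitable $t$ exists exactly when $a_i\le b_j$ for all $i,j$ and $0\le c_k$ for all $k$. These conditions are again a finite system of linear inequalities, now without $t$.

Remove the $N^2$ entries of $F$ from \eqref{eq:system} in this way, one after another. What remains is a finite system in $(\eps,u)$ that holds exactly when some $F$ satisfies \eqref{eq:system}. Write those of its inequalities that bound $u$ from above as $u\le\ell_j(\eps)$, with $\ell_j$ affine. The others bound $u$ from below or do not involve $u$.

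For each $\eps\ge S$, the set of solutions $u$ is nonempty (take a constant $Z$) and bounded above by $1$. So there is at least one $\ell_j$, the set has a largest element, and this element is
\[
h(\eps)=\min_j\ell_j(\eps).
\]
A minimum of finitely many affine functions is continuous and concave. It is affine on every interval whose interior contains none of the finitely many points where two distinct $\ell_j$ cross. \qed

\section{Proof of Corollary~\ref{cor:filters}}\label{app:filters}

1) By Step 2 above, some $F$ satisfies \eqref{eq:system} with $u=h(\eps)$. The output of any such $F$ has $\Pc(X|Z)\le\eps$ and
\[
h(\eps)\le\Pr(Y=Z)\le\Pc(Y|Z)\le\underline h(\eps)\le h(\eps).
\]
Thus $F$ is optimal at $\eps$, and $\underline h(\eps)=h(\eps)$.

2) If $h(\eps)=1$, the filter just found has $Z=Y$ almost surely, so $\eps\ge T$. Hence $h(\eps)<1=h(T)$ for $\eps<T$. For $S\le\eps<\eps'\le T$, write $\eps'=\lambda\eps+(1-\lambda)T$ with $0\le\lambda<1$. Concavity gives
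\[
h(\eps')\ge\lambda h(\eps)+(1-\lambda)>h(\eps).
\]
An optimal filter at $\eps$ satisfies $h(\eps)=\Pc(Y|Z)\le h(\Pc(X|Z))$. Strict monotonicity then rules out $\Pc(X|Z)<\eps$.

3) For each distinct threshold $\eps_i$, choose $F_{\eps_i}$ so that $(F_{\eps_i},\eps_i,h(\eps_i))$ solves \eqref{eq:system}, and interpolate linearly in between. The system is linear and $h$ is affine between thresholds, so $(F_\eps,\eps,h(\eps))$ solves it for every $\eps\in[S,T]$. By the proof of 1), $F_\eps$ is optimal at $\eps$. \qed

\section{Proof of Theorem~\ref{thm:high}}\label{app:high}

Let $(F,\eps,u)$ solve \eqref{eq:system}, and take $g(z)=x_z$ in its last line. We have $T=\sum_yP(x_y,y)$, $\Delta(y,y)=0$, and $s\Delta(y,z)\le q(y)$ for all $y,z$. Therefore
\[
s\,(T-\eps)\le s\sum_{y,z}\Delta(y,z)F(y,z)\le\sum_y\sum_{z\ne y}q(y)F(y,z)\le1-u,
\]
which proves the upper bound.

The condition that $x_{z_0}$ maximizes $P(\cdot,z_0)+\zeta P(\cdot,y_0)$ consists of one linear inequality in $\zeta$ for each $x\neq x_{z_0}$. All of them are strict at $\zeta=0$. So the solutions in $[0,1]$ form an interval $[0,\zeta^*]$ with $\zeta^*>0$.

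Under $\mathsf Z(\zeta)$, the matrix $P_{XZ}$ differs from $P$ only in columns $y_0$ and $z_0$. These become $(1-\zeta)P(\cdot,y_0)$ and $P(\cdot,z_0)+\zeta P(\cdot,y_0)$. For $\zeta\le\zeta^*$, the symbol $x_z$ thus still maximizes column $z$ for every $z$, and
\[
\Pc(X|Z)=T-\zeta\Delta(y_0,z_0),\qquad
\Pr(Y=Z)=1-\zeta q(y_0)=1-s\,\zeta\Delta(y_0,z_0).
\]
This meets the upper bound at $\eps=T-\zeta\Delta(y_0,z_0)$. \qed

\section{Proof of Corollary~\ref{cor:binary}}\label{app:binary}

If the two columns of $P$ had a common maximizer, then $S=T$. Hence neither column has a tie, and $x_0\neq x_1$. In particular, neither column is zero. So Theorem~\ref{thm:high} applies, with $\Delta(y,z)=|P(0,y)-P(1,y)|$ for $z\ne y$.

It remains to show that $T-\zeta^*\Delta(y_0,z_0)=S$, that is, that $\Pc(X|Z)=S$ under $\mathsf Z(\zeta^*)$. If $\zeta^*=1$, then $Z$ is constant. If $\zeta^*<1$, then the two entries of column $z_0$ of $P_{XZ}$ are equal, so $x_{y_0}$ maximizes both columns. In either case a constant guess of $X$ is optimal, and $\Pc(X|Z)=S$. \qed

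\end{document}
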